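\documentclass[twoside,leqno,12pt]{amsart}
\usepackage{amssymb}
\def\boldit#1{\textit{\textbf{#1}}}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{\sc Theorem}
\newtheorem{lem}[equation]{\sc Lemma}
\newtheorem{cor}[equation]{\sc Corollary}
\newtheorem{prop}[equation]{\sc Proposition}
\theoremstyle{remark}
\newtheorem*{defin}{Definition}
\newtheorem*{ex}{Example}
\def\gr{\operatorname{gr}}
\def\Ext{\operatorname{Ext}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Extensions of countable abelian $p$-groups\\[.5ex]
and transfinite Littlewood-Richardson tableaux}

\bigskip
\parbox{11cm}{\footnotesize{\bf Abstract:}
The theorem of Green and Klein decides for which finite abelian $p$-groups
there is a short exact sequence $0\to A\to B\to C\to0$. We solve this problem
for all countable reduced abelian $p$-groups, in terms of their Ulm
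invariants. If $A$ and $C$ are unbounded, the answer consists of rank
inequalities and the equality of all sufficiently high invariants of $A$ and
$B$. Otherwise it is given by Littlewood-Richardson tableaux with infinitely
many columns. For bounded $A$, the rows of these tableaux are indexed by
ordinals, and a new rule applies at limit ordinals. In all cases the answer is
independent of $p$.}

\medskip
\parbox{11cm}{\footnotesize{\bf MSC 2020:} 20K10, 20K35, 20K27, 05E10}

\medskip
\parbox{11cm}{\footnotesize{\bf Key words:} Ulm invariants; group extension;
Green-Klein Theorem; Littlewood-Richardson tableau}
\end{center}

\section{Introduction}

\subsection{Combinatorics.}
A finite abelian $p$-group is described by a partition. Green and Klein proved
that three partitions are the types of the terms of a short exact sequence
$$0\longrightarrow A\longrightarrow B\longrightarrow C\longrightarrow0$$
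if and only if they form the shape of a Littlewood-Richardson (LR-) tableau
\cite{klein,macd}. By the theorems of Ulm and Zippin, a countable reduced
abelian $p$-group is described by a transfinite partition, namely its sequence
of Ulm invariants. Which triples of such sequences belong to a short exact
sequence? This paper gives a complete answer.

We draw a group as a diagram of columns, with one block of columns for $0$ and
one for each limit ordinal. In a finite tableau, the passage from $B$ to $C$
only removes boxes. In the transfinite case it can also create boxes, because a
subgroup need not be closed. We record the new boxes by \boldit{marks}. The
marks permitted in the block of a limit ordinal are determined by the entries
just below that ordinal.

\subsection{Algebra.}
We call $B$ an \boldit{extension of $A$ by $C$} if a sequence as above exists.
There are three cases.
\begin{itemize}
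\item If $A$ and $C$ are unbounded, no tableaux are needed. The criterion is a
system of rank inequalities, together with an equality of Ulm invariants
(Theorem~\ref{thm-unbounded}).
\item If $C$ is bounded, the criterion is the existence of a tableau with
countably many columns of finite length (Theorem~\ref{thm-quotient}).
\item If $A$ is bounded, it is the existence of a transfinite tableau with marks
(Theorem~\ref{thm-sub}).
\end{itemize}

To our knowledge, the earlier results on infinite groups either leave one of the
three terms unspecified or assume that an end term is elementary. Barwise and
Eklof \cite{be} determine when one countable group embeds in another. Ensey
\cite{ensey} and Hart \cite{hart}, following work on quasi-isomorphism
\cite{bp,hill}, determine when two groups agree up to some bounded kernel and
cokernel. Kosakowska, Schmidmeier and Schreiner \cite{kss} study direct sums of
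cyclic groups with an elementary subgroup or quotient. They point out that the
duality between these two situations breaks down, since the quotient by an
elementary subgroup can have elements of infinite height. Infinite
LR-sequences also occur for operators of class $C_0$ \cite{lm}, but transfinite
heights play no role there.

For a bounded end term we follow the plan of Klein's proof, in the form given in
\cite{s}: two consecutive layers are realized at a time, and the results are
glued. The new work concerns limit ordinals.

\subsection{Contents of the sections.}
Section~\ref{sec-notation} introduces diagrams and tableaux.
Section~\ref{sec-unbounded} treats unbounded end terms, and
Section~\ref{sec-quotient} a bounded quotient. In Section~\ref{sec-strip} we
classify elementary subgroups by tableaux with a single entry. This is used in
Section~\ref{sec-sub} for bounded subgroups. Section~\ref{sec-appl} lists some
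consequences.

\section{Notation and Examples}\label{sec-notation}

\subsection{Ulm invariants and diagrams}
Unless stated otherwise, a \boldit{group} is a countable reduced abelian
$p$-group. Ordinals are countable. Dimensions are taken over $\mathbb F_p$ and
lie in $\{0,1,\ldots,\infty\}$. We write $G_\alpha=p^\alpha G$ and
$$f_G(\alpha)=\dim G_\alpha[p]/G_{\alpha+1}[p],\qquad
r_G(\alpha)=\dim G_\alpha[p].$$
The \boldit{length} of $G$ is the least $\alpha$ with $G_\alpha=0$.

We use the theorems of Ulm and Zippin \cite[\S\S76, 77]{fuchs} freely. The
function $f_G$ determines $G$. A function $f$ with countable support occurs if
and only if its support is cofinal in every limit ordinal $\lambda$ such that
$f(\alpha)\neq0$ for some $\alpha\geq\lambda$. Thus, writing $f_G$ as a sum of
such functions yields a direct decomposition of $G$. For a limit $\lambda$, the
invariants of $G$ below $\lambda$ are those of $G/G_\lambda$, and the others are
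those of $G_\lambda$.

Every ordinal has the form $\lambda+\ell$, where $\lambda$ is zero or a limit and
$\ell$ is finite. A column in \boldit{position} $\lambda+\ell$ is said to lie in
\boldit{block} $\lambda$ and to have \boldit{length} $\ell$. The
\boldit{diagram} of $G$ has $f_G(\alpha)$ columns in position $\alpha+1$. The
next lemma is a special case of the theory of simply presented groups
\cite{ch}, \cite[\S83]{fuchs}.

\begin{lem}\label{lem-pres}
Given a countable set of columns $x$, with blocks $\lambda(x)$ and lengths
$\ell(x)\geq1$, take generators $y_x$ and relations $p^{\ell(x)}y_x=r_x$. Here
either $r_x=0$, or $r_x=p^ky_d$ with $\lambda(d)>\lambda(x)$ and $k<\ell(d)$, in
which case we say that $x$ points to $d$. Assume that all chains of pointers are
finite, and that for each $d$ with $\lambda(d)>0$ the positions of the $x$ with
$r_x=y_d$ are cofinal in $\lambda(d)$.

Then the group so presented has the given diagram. Each element is uniquely a
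finite sum $\sum c_{x,k}p^ky_x$ with $k<\ell(x)$ and $0\leq c_{x,k}<p$, and its
height is the least $\lambda(x)+k$ that occurs.\qed
\end{lem}

Every group has such a presentation. Enumerate its columns, and choose
recursively for each $d$ with $\lambda(d)>0$ a cofinal sequence of unused, later
columns which point to $y_d$.

\subsection{Transfinite LR-tableaux}
Fix $n\geq1$. We consider countable sets of columns $x$ with the following data:
a block $\lambda(x)$, lengths $\ell_0(x),\ldots,\ell_n(x)\geq0$, and two subsets
of $\{1,\ldots,n\}$, called the \boldit{entries} and the \boldit{marks} of $x$.
They are related by
$$\ell_i(x)=\ell_{i-1}(x)+[\,i\text{ is an entry}\,]-[\,i\text{ is a mark}\,],$$
where a bracket is $1$ or $0$ according as the statement in it holds or not. Put
$|x|_i=\lambda(x)+\ell_i(x)$. We assume that the lengths are unbounded in each
block which lies below an occupied block.

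Let $\lambda$ be a limit ordinal which is at most some occupied block. The
number $i$ is \boldit{absent} at $\lambda$ if, for some $\beta<\lambda$, no
column with $\beta<|x|_0<\lambda$ has entry $i$. It is \boldit{full} at
$\lambda$ if, for some $\beta<\lambda$, all these columns have entry $i$.
Otherwise it is \boldit{mixed}. Using $|x|_j$ in place of $|x|_0$ makes no
difference. The number $n+1$ is never an entry or a mark.

A column is \boldit{open} at $i$ if it has entry $i$ but not $i+1$. It is
\boldit{closing} at $i$ if it has entry $i+1$ but not $i$.

\begin{defin}
An \boldit{LR-tableau} is such a set of columns, together with maps
$\tau_1,\ldots,\tau_n$, subject to two conditions.
\begin{itemize}
\item[(LR-1)] There are no marks in block $0$. A column in a block $\lambda>0$
has mark $i$ if $i$ is full at $\lambda$. It does not have mark $i$ if $i$ is
absent at $\lambda$.
\item[(LR-2)] $\tau_i$ is an injection from the columns closing at $i$ to the
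columns open at $i$, and $|\tau_i(x)|_i<|x|_i$.
\end{itemize}
We say that $x$ and $\tau_i(x)$ are \boldit{matched}. The tableau has
\boldit{shape} $(A,B,C)$ if $p^nA=0$, if $f_A(i-1)$ is the number of unmatched
open columns at $i$ for $1\leq i\leq n$, and if for all $\alpha$
$$f_B(\alpha)=\#\{x:|x|_n=\alpha+1\},\qquad
f_C(\alpha)=\#\{x:|x|_0=\alpha+1\}.$$
\end{defin}

For finite tableaux, (LR-2) is the matching form of the lattice permutation
property, see \cite[Section~1]{s}.

It is convenient to cut a column into $n$ linked \boldit{cells}. The $i$-th cell
has \boldit{lower position} $|x|_{i-1}$ and \boldit{upper position} $|x|_i$. It
is \boldit{filled} if $i$ is an entry, and \boldit{marked} if $i$ is a mark. A
cell is \boldit{null} if both of its lengths are zero. The $i$-th
\boldit{strip} consists of the $i$-th cells which are not null.

\subsection{Examples.}
\begin{ex}
Let $B=\bigoplus_{k\geq1}\langle y_k\rangle$ with $y_k$ of order $p^k$, and let
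$A$ be spanned by the elements $p^{k-1}y_k-p^ky_{k+1}$. In $B/A$, the class of
$y_1$ has height $\omega$. The tableau has, for each $k$, a column in block $0$
with entry $1$ and lengths $(k-1,k)$. It has one further column, in block
$\omega$, with mark $1$ and lengths $(1,0)$.
\end{ex}

\begin{ex}
Let $n=2$. In block $0$ take columns with entries $1,2$ and lengths
$(k,k+1,k+2)$, for $k\geq0$. Both numbers are full at $\omega$. Hence a column in
block $\omega$ with $\ell_0=1$ and $\ell_2=0$ has both marks and exactly one
entry. If it is the only further column, then its entry must be $1$, since a
closing column would have no match. So
$A=\mathbb Z/p\oplus(\mathbb Z/p^2)^{(\omega)}$. If we add an open column to
block $0$, then entry $2$ becomes possible and yields
$A=(\mathbb Z/p^2)^{(\omega)}$.
\end{ex}

\section{Unbounded subgroup and unbounded quotient}\label{sec-unbounded}

\begin{thm}\label{thm-unbounded}
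Let $A$ and $C$ be unbounded, and let $\gamma$ be the largest limit ordinal not
exceeding the length of $C$. Then $B$ is an extension of $A$ by $C$ if and only
if
\begin{itemize}
\item[(E-1)] $r_B(\gamma+\alpha)\leq r_A(\alpha)\leq r_B(\alpha)$ for all
$\alpha$, and
\item[(E-2)] $f_A(\alpha)=f_B(\alpha)$ for all $\alpha\geq\gamma\cdot\omega$.
\end{itemize}
\end{thm}

The conditions are necessary. If $C$ has length $\gamma+k$, then
$B_{\gamma+k}\subset A\subset B$. Hence
$B_{\gamma+\alpha}\subset A_\alpha\subset B_\alpha$ for $\alpha\geq\omega$. For
finite $\alpha$ we have $r_A(\alpha)=\infty$. This gives (E-1). Condition (E-2)
follows since $\gamma+\alpha=\alpha$ for $\alpha\geq\gamma\cdot\omega$.

We prove the converse in two steps.

\subsection{The quotient can be made short.}
We need the embedding criterion of \cite{be} with a bound on the quotient.

\begin{lem}\label{lem-nice}
If $r_Y\leq r_X$, then $Y$ embeds in $X$ in such a way that the length of $X/Y$
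is at most that of $X$.
\end{lem}

\begin{proof}
Let $X$ have length $\lambda+k$, with $\lambda$ zero or a limit. Choose an
injection $x\mapsto\hat x$ from the columns of $Y$ to those of $X$ which
preserves blocks and does not decrease lengths. In block $\lambda$ this is
possible by the hypothesis. In each lower block the lengths for $X$ are
unbounded, so we can even leave columns of unbounded length unused.

Present $Y$ as in Lemma~\ref{lem-pres}. For $X$, impose the same relations on the
elements $p^{\ell(\hat x)-\ell(x)}y_{\hat x}$, and use the remaining columns to
supply the required cofinal sequences of pointers. Then $Y$ is generated by a set
of elements $p^jy_z$ which is closed under multiplication by $p$, up to $0$. So
$X/Y$ is simply presented by the other elements $p^jy_z$, and their heights do
not increase.
\end{proof}

\begin{prop}\label{prop-short}
Let $\gamma$ be a limit ordinal, and let $A,B$ be groups satisfying {\rm(E-1)}
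and {\rm(E-2)}. Then $A$ embeds in $B$ with a quotient of length at most
$\gamma$.
\end{prop}

\begin{proof}
First let $B$ have length less than $\gamma\cdot\omega$. We use induction on the
natural sum of the lengths of $A$ and $B$. If $B_\gamma=0$, apply
Lemma~\ref{lem-nice}. Otherwise $B_\gamma$ is shorter than $B$, and the pair
$(B_\gamma,A)$ satisfies the hypotheses. So $A$ has a subgroup
$Z\cong B_\gamma$ such that $Y=A/Z$ has length at most $\gamma$.

Write $B/B_\gamma=X'\oplus X''$, with both summands of length $\gamma$. By
Lemma~\ref{lem-nice}, embed $Y$ in $X'$ with quotient of length at most $\gamma$.
Since $\Ext(X',Z)\to\Ext(Y,Z)$ is onto, there is a group $W'\supset A$ with
$W'/Z=X'$. By Zippin's theorem there is a group $W''$ with $W''_\gamma=Z$ and
$W''/Z=X''$. Let $W$ be the pushout of $W'$ and $W''$ over $Z$. Then
$Z\subset W_\gamma$ and $W/Z=X'\oplus X''$, hence $W_\gamma=Z$ and $W\cong B$.
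The quotient $W/A=X'/Y\oplus X''$ has length $\gamma$.

Now let $B$ have length at least $\delta=\gamma\cdot\omega$. By (E-1), so has
$A$. Each of $A/A_\delta$ and $B/B_\delta$ is a direct sum of groups of lengths
$\gamma,\gamma\cdot2,\gamma\cdot3,\ldots$, one of each length. The first part
applies to the two summands of length $\gamma\cdot k$. So $A/A_\delta$ embeds in
$B/B_\delta$ with quotient of length at most $\gamma$. By the surjectivity of
$\Ext$ again, there is $W\supset A$ with $W/A_\delta=B/B_\delta$. Then
$W_\delta=A_\delta$, and $W\cong B$ by (E-2).
\end{proof}

\subsection{The quotient can be prescribed.}

\begin{lem}\label{lem-absorb}
Let $\pi:B'\to C'$ be any homomorphism, with kernel $A'$. Let $A'',B'',C''$ be
unbounded direct sums of cyclic groups. Then $B'\oplus B''$ is an extension of
$A'\oplus A''$ by $C'\oplus C''$.
\end{lem}

\begin{proof}
Fix cyclic decompositions of $A'',B'',C''$. We extend $\pi$ step by step. At each
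stage we have a map $\sigma:\tilde B\to\tilde C$ with kernel identified with
$\tilde A$, where $\tilde A,\tilde B,\tilde C$ arise from $A',B',C'$ by adding
finitely many of the cyclic summands. It suffices to show that each of the
following countably many tasks can be carried out.

A new summand of $C''$ can simply be added. To add a summand of $B''$, embed it
in a new summand of $C''$. To add a summand of $A''$, embed it in a new summand
of $B''$, and embed the cokernel in a new summand of $C''$.

It remains to bring a given $z\in\tilde C$ into the image. Let $z$ have order
$p^r$ modulo the image, and let $p^rz=\sigma(b)$. Choose successively
\begin{itemize}
\item a new summand $\langle y_1\rangle$ of $B''$, of order $p^m$, with $p^mz=0$
and $p^mb=0$;
\item a new summand of $A''$, of order $p^a$ with $a\geq m$;
\item a new summand $\langle y_2\rangle$ of $B''$, of order $p^{a+r+s}$ with
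$s\geq0$;
\item an element $w$ of order $p^{m+s}$ in a new summand of $C''$.
\end{itemize}
Put $\sigma(y_1)=z-p^sw$ and $\sigma(y_2)=w$. Then $y=y_1+p^sy_2$ is mapped to
$z$. Suppose that $b'+iy+jy_2$ is in the new kernel, with $b'\in\tilde B$. Then
$p^{m+s}$ divides $j$, so $jy_2$ is a multiple of $p^my$. Hence we may take
$j=0$, and then $p^r$ divides $i$. So the new kernel is
$\tilde A+\langle p^ry-b\rangle$. Both $p^ry-b$ and its $y_2$-component have
order $p^a$. Thus the sum is direct, and the kernel has grown by the chosen
summand of $A''$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-unbounded}]
Assume (E-1) and (E-2). Write $A=A'\oplus A''$, $B=B'\oplus B''$ and
$C=C'\oplus C''$, where all six summands are unbounded and $A'',B'',C''$ are
direct sums of cyclic groups. The pair $A',B'$ still satisfies both conditions.
By Proposition~\ref{prop-short}, $A'$ embeds in $B'$ with quotient of length at
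most $\gamma$. This quotient embeds in $C'$ by Lemma~\ref{lem-nice}. Now apply
Lemma~\ref{lem-absorb}.
\end{proof}

\section{Bounded quotient}\label{sec-quotient}

\begin{thm}\label{thm-quotient}
Let $p^nC=0$. Then $B$ is an extension of $A$ by $C$ if and only if
$f_A(\alpha)=f_B(\alpha)$ for all $\alpha\geq\omega$, and there is an LR-tableau
of shape $(C,\,B/B_\omega,\,A/A_\omega)$ which lies entirely in block $0$.
\end{thm}

\begin{proof}
If $p^nB\subset A\subset B$, then $A_\omega=B_\omega$. So by Ulm's theorem we may
pass to $B/B_\omega$, and assume that $A$ and $B$ are direct sums of cyclic
groups.

\smallskip
\boldit{From the embedding to the tableau:}
Let $H^i$ be the preimage of $C[p^i]$ in $B$, so that $H^0=A$ and
$H^n=H^{n+1}=B$. By \cite[Theorem~1.1]{kss}, an inclusion of direct sums of
cyclic groups with elementary quotient is a direct sum of inclusions of cyclic
groups. Take the summands of $H^{i-1}\subset H^i$ as the $i$-th cells, the proper
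inclusions being the filled ones. For $1\leq i\leq n$ put
$$V=H^i/pH^i,\qquad T=H^{i-1}/pH^i,\qquad U=pH^{i+1}/pH^i.$$
Then $T\cap U=0$ and $\dim V/(T+U)=f_C(i-1)$. Since $H^{i+1}[p]\subset H^i$, no
$(i+1)$-st cell has lower length zero.

Let $V_k$ be the image of $H^i[p^k]$ in $V$. Let $T_k$ and $U_k$ be the images of
$T\cap V_k$ and $U\cap V_k$ in $V_k/V_{k-1}$. The $i$-th cells of upper length $k$
give a basis of $V_k/V_{k-1}$ in which the unfilled cells span $T_k$. The
$(i+1)$-st cells of lower length $k$ give a basis in which the filled cells span
$U_k$. Link them according to a basis adapted to both subspaces. Then the closing
columns of length $k$ are counted by $D_k=T_k\cap U_k$, and the open ones by
$E_k=(V_k/V_{k-1})/(T_k+U_k)$.

With $\Sigma_k=V_k/(T\cap V_k+U\cap V_k)$, the snake lemma gives an exact
sequence
$$0\to D_k\to\Sigma_{k-1}\to\Sigma_k\to E_k\to0.$$
Choose sections $E_k\to\Sigma_k$. Then
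$\Sigma_k=(E_1\oplus\cdots\oplus E_k)/K_k$, where
$K_k\subset E_1\oplus\cdots\oplus E_{k-1}$ and $K_k/K_{k-1}\cong D_k$. Take a
basis of $\bigoplus E_k$ adapted to the two ascending chains
$(E_1\oplus\cdots\oplus E_k)_k$ and $(K_k)_k$. It defines $\tau_i$. The unmatched
basis vectors are counted by $\varinjlim\Sigma_k=V/(T+U)$, as required.

\smallskip
\boldit{From the tableau to the embedding:}
We shear generators along the matching, as in the finite case treated in
\cite[Section~3.2]{ks}. Let $H^0=\bigoplus\langle h_x\rangle$, with $h_x$ of
order $p^{\ell_0(x)}$. Suppose that $H^i$ has a basis $(h_x)$ with orders
$p^{\ell_i(x)}$. If $i\geq1$, first replace $h_x$ by $h_x+h_{\tau_i(x)}$ for each
$x$ closing at $i$; this does not change the orders. Then obtain $H^{i+1}$ by
adjoining a $p$-th root of $h_x$ for each $x$ with entry $i+1$.

Let $i\geq1$, and define $V,T,U$ as above. By construction $T\cap U=0$, and
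$\dim V/(T+U)$ is the number of unmatched open columns. Moreover
$H^{i+1}[p]\subset H^i$. So multiplication by $p$ embeds $H^{i+1}/H^i$ in
$H^i/H^{i-1}$, with cokernel $V/(T+U)$. Hence the groups $H^i/H^0$ form the socle
series of $H^n/H^0$, and $H^n/H^0\cong C$.
\end{proof}

\section{Elementary subgroups and their strips}\label{sec-strip}

\subsection{The strip of an elementary subgroup}
Let $S\subset G[p]$. Put $S^0=G$ and
$S^\lambda=\bigcap_{\beta<\lambda}(S+G_\beta)$ for a limit $\lambda$. For
$\alpha=\lambda+k$ put
$$J_\alpha=J_\alpha(S)=p^{k+1}S^\lambda,\qquad
n_\lambda(S)=\dim S^\lambda[p]/(S+G_\lambda[p]).$$
Let $H=G/S$, and let $Z_\alpha$ be the preimage of $H_\alpha$ in $G$. By
induction, $G_\alpha+S\subset Z_\alpha$ and $pZ_\alpha\subset G_\alpha$. Since
$Z_{\alpha+1}=pZ_\alpha+S$, it follows that $Z_\lambda=S^\lambda$ and
$pZ_\alpha=J_\alpha$. We obtain two descending chains, both continuous at limit
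ordinals:
$$\begin{array}{ll}
\text{(I)}&\cdots\supset G_\alpha\supset J_\alpha\supset G_{\alpha+1}
\supset\cdots\supset0,\\[.5ex]
\text{(II)}&\cdots\supset Z_\alpha\supset G_\alpha+S\supset
Z_{\alpha+1}=J_\alpha+S\supset\cdots\supset S.
\end{array}$$

\begin{defin}
The \boldit{strip} of $S\subset G$ has the following cells.
$$\begin{array}{l|c|c|c|c}
\text{number}&\text{lower}&\text{upper}&\text{filled}&\text{marked}\\ \hline
\dim(S\cap G_\alpha)/(S\cap J_\alpha)&\alpha&\alpha+1&\text{yes}&\text{no}\\
\dim(S\cap J_\alpha)/(S\cap G_{\alpha+1})&\alpha+1&\alpha+1&\text{yes}&\text{yes}\\
\dim Z_\alpha[p]/(G_\alpha+S)[p]&\alpha+1&\alpha&\text{no}&\text{yes}\\
\dim(G_\alpha+S)[p]/Z_{\alpha+1}[p]&\alpha+1&\alpha+1&\text{no}&\text{no}
\end{array}$$
\end{defin}

There are no marks in block $0$, since $J_\alpha=G_{\alpha+1}$ for finite
$\alpha$. For a subgroup $X$ of $G$, let $\gr_\alpha X$ be the image of
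$X\cap G_\alpha[p]$ in $\gr_\alpha G=G_\alpha[p]/G_{\alpha+1}[p]$.

The map $\partial:H[p]\to S$, $g+S\mapsto pg$, has kernel $U=G[p]/S$. Conversely,
every subspace $U$ of the socle of a group $H$ arises in this way, with
$\partial$ onto. Indeed, take $G=p^{-1}H/U$, where $p^{-1}H$ is formed in the
divisible hull of $H$, and map $G$ onto $H$ by multiplication by $p$.

\begin{lem}\label{lem-strip}
Let $\lambda$ be a limit ordinal.
\begin{enumerate}
\item The cells with upper position $\alpha+1$ correspond to a basis of
$\gr_\alpha G$, in which the filled cells span $\gr_\alpha S$ and the marked ones
span $\gr_\alpha J_\alpha(S)$. There are $n_\lambda(S)$ cells with upper position
$\lambda$.
\item The cells with lower position $\alpha+1$ correspond to a basis of
$\gr_\alpha H$, in which the unfilled cells span $\gr_\alpha U$ and, if
$\alpha\geq\omega$, the unmarked ones span $\gr_\alpha J_\alpha(U)$. There are
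$n_\lambda(U)$ cells with lower position $\lambda$, and
$\dim\operatorname{Cok}\partial$ with lower position $0$.
\item No cell sufficiently close below $\lambda$ is filled if and only if
$S\cap G_\beta$, or equivalently $U+H_\beta[p]$, is eventually constant for
$\beta<\lambda$. In this case no cell in block $\lambda$ is marked.
\item All cells sufficiently close below $\lambda$ are filled if and only if
$S+G_\beta[p]$, or equivalently $U\cap H_\beta$, is eventually constant for
$\beta<\lambda$. In this case all cells in block $\lambda$ are marked.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the table, since $(X+S)[p]=X[p]+S$ for each subgroup $X$.
For (2), note that
$$U\cap H_\alpha=Z_\alpha[p]/S,\qquad\partial(H_\alpha[p])=S\cap J_\alpha.$$
If $g+S\in U+H_\beta$ then $pg\in G_\beta$. Conversely, if $pg\in G_{\beta+1}$
then $g+S\in U+H_\beta$. Hence $U^\lambda=\{g+S:pg\in G_\lambda\}$, and for
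$\alpha\geq\omega$ the group $J_\alpha(U)$ is the image of $G_\alpha$. This gives
$$U\cap J_\alpha(U)=(G_\alpha+S)[p]/S,\qquad
\partial(J_\alpha(U)[p])=S\cap G_{\alpha+1},$$
as well as $\partial(U^\lambda[p])=S\cap G_\lambda$. Now (2) and the equivalences
in (3) and (4) can be read off from the table.

In (3) we have $S^\lambda=S+G_\lambda$. So in block $\lambda$ we get
$J_\alpha=G_{\alpha+1}$ and $Z_\alpha=G_\alpha+S$, and there are no marks. In
(4), let $g\in G_\lambda$, and write $g=py$ with $y\in G_\beta$, where $\beta$ is
in the constant range. For $\beta\leq\alpha<\lambda$ we can also write $g=py'$
with $y'\in G_\alpha$. Then $y-y'\in G_\beta[p]\subset S+G_\alpha$. Thus
$y\in S^\lambda$. So $J_\alpha=G_\alpha$ in block $\lambda$, and all cells there
are marked.
\end{proof}

In particular, the upper positions give the diagram of $G$, and the lower
positions give that of $H$.

\subsection{The strip determines the embedding.}
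The next result is of the same kind as the equivalence theorems of Hill and
Megibben \cite{hm}. We prove it by the method of Kaplansky and Mackey \cite{km},
using chain (II) in the role of their coset valuation.

\begin{prop}\label{prop-class}
If $S\subset G$ and $S'\subset G'$ have the same strip, then there is an
isomorphism $G\to G'$ which maps $S$ onto $S'$.
\end{prop}

\begin{proof}
For a member $X$ of one of the chains, let $X^-$ be the next member and $X'$ the
corresponding subgroup of $G'$. Call an isomorphism $\phi:F\to F'$ of finite
subgroups \emph{good} if $\phi(F\cap X)=F'\cap X'$ for all members $X$ of both
chains. By symmetry and countability, it suffices to extend a good map so that
its domain contains a given $x$ with $px\in F$.

\smallskip
\boldit{Step 1: $x\in S\setminus F$.}
Choose $X$ in (I) and $a\in F$ such that $x+a\in X$ and $x\notin F+X^-$. As
$a\in X+S$, there is $x'\in S'$ with $x'+\phi(a)\in X'$. We want
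$x'\notin F'+X'^-$.

Suppose that $x'+\phi(a_1)\in X'^-$ with $a_1\in F$. Then $a-a_1\in X$, and
$t+a_1\in X^-$ for some $t\in S$. Hence $x-t$ lies in $S\cap X$ but not in
$F+X^-$. The classes in $(S\cap X)/(S\cap X^-)$ which come from $F+X^-$ therefore
form a proper subspace. This subspace is isomorphic to the finite group
$(F\cap X\cap(X^-+S))/(F\cap X^-)$, which $\phi$ preserves. Since the strips
agree, $S'\cap X'$ has an element outside $F'+X'^-$. Add it to $x'$.

Now $x\mapsto x'$ extends $\phi$ and respects chain (I). It respects (II) because
$x\in S$ and $x'\in S'$.

\smallskip
\boldit{Step 2: $x\notin F+S$.}
We may change $x$ by elements of $F$ and, in view of Step~1, by elements of $S$.
So assume that $x\in Y$ and $x\notin F+Y^-$, with $Y$ in (II). The groups $pY$
and $pY^-$ belong to (I). Hence there is $x'\in Y'$ with $px'=\phi(px)$. We want
$x'\notin F'+Y'^-$.

Suppose that $x'+\phi(a)\in Y'^-$ with $a\in F$. Then $a\in Y$, and $p(x+a)=pw$
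for some $w\in Y^-$. So $x+a-w$ lies in $Y[p]$ but not in $F+Y^-$. The classes in
$Y[p]/Y^-[p]$ which come from $F+Y^-$ form a space isomorphic to
$\{b\in F\cap Y:pb\in pY^-\}/(F\cap Y^-)$. This finite group is preserved by
$\phi$. As before, $Y'[p]$ has an element outside $F'+Y'^-$, and we add it to
$x'$. Now $x\mapsto x'$ extends $\phi$ and respects (II).

It remains to adjust $x$ and $x'$ by elements of $S$ and $S'$ so that (I) is
respected. If $Y=X+S$ with $X$ in (I) and $Y^-=X^-+S$, choose $x\in X$ and
$x'\in X'$. Otherwise $Y=S^\lambda$ and $Y^-=G_\lambda+S$ for a limit $\lambda$.
Since $Y\neq Y^-$, the members $X$ of (I) with $S\cap X\neq S\cap X^-$ are
cofinal below $\lambda$. Choose such an $X$ with $F\cap X=F\cap G_\lambda$. First
move $x$ into $X^-$, then add an element of $S\cap X$ outside $X^-$. Do the same
for $x'$. In both cases $x\in X\setminus(F+X^-)$, and likewise for $x'$, as
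required.
\end{proof}

\section{Bounded subgroup: the transfinite Green-Klein Theorem}\label{sec-sub}

\begin{thm}\label{thm-sub}
Let $p^nA=0$. Then $B$ is an extension of $A$ by $C$ if and only if there is an
LR-tableau of shape $(A,B,C)$.
\end{thm}

\subsection{Every embedding gives rise to a tableau.}
Let $A\subset B$ with $B/A=C$. For $1\leq i\leq n+1$, take the strip of
$p^{i-1}A/p^iA\subset B/p^iA$ as the $i$-th strip. The last of these has no
filled or marked cells, and only serves to define $\tau_n$.

The blocks to be considered are $0$ and the limit ordinals not exceeding the
length of $B$. In each block $\lambda$ add null cells to the $i$-th strip as
follows:
\begin{itemize}
\item infinitely many which are neither filled nor marked, unless $\lambda>0$ and
$i$ is full at $\lambda$;
\item infinitely many which are filled and marked, unless $\lambda=0$ or $i$ is
absent at $\lambda$.
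\end{itemize}
This does not change which numbers are absent or full at any limit ordinal.
Condition (LR-1) holds by Lemma~\ref{lem-strip}. It remains to link the $i$-th
cells to the $(i+1)$-st cells and to define $\tau_i$.

Put $H=B/p^iA$, $P=H[p]$ and $P_\alpha=H_\alpha[p]$. Let $T=p^{i-1}A/p^iA$, and
let $U$ be the kernel of $\partial:P\to p^iA/p^{i+1}A$. On $T$, the map
$\partial$ is induced by multiplication by $p$. Hence
$$T+U=P,\qquad\dim T\cap U=f_A(i-1).$$
Let $\Sigma_\alpha=((T+P_\alpha)\cap(U+P_\alpha))/P_\alpha$. Then $\Sigma_0=0$,
and $\Sigma_\alpha=T\cap U$ for large $\alpha$. The snake lemma gives an exact
sequence
\begin{equation}\label{eq-snake}
0\to\gr_\alpha T\cap\gr_\alpha U\to\Sigma_{\alpha+1}\to\Sigma_\alpha\to
\frac{\gr_\alpha H}{\gr_\alpha T+\gr_\alpha U}\to0.
\end{equation}

We proceed by increasing position and maintain the following invariant:
\begin{quote}
after position $\alpha$ has been treated, exactly $\dim\Sigma_\alpha$ open
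columns are still unmatched.
\end{quote}
Fix an enumeration of the $i$-th cells, and use it to number the columns.
Whenever infinitely many open columns are to remain unmatched, we match the
closing column numbered $k$ to one which is not among the first $k$ of the
currently unmatched open columns.

In position $0$ there are only unfilled null cells, and we link them arbitrarily.
In position $\alpha+1$, link the cells according to a basis of $\gr_\alpha H$
adapted to $\gr_\alpha T$ and $\gr_\alpha U$. By Lemma~\ref{lem-strip}, the outer
terms of (\ref{eq-snake}) count the new open columns and the new closing columns.
So the invariant can be maintained.

Now let the position be a limit $\lambda$. Let $s$ be the number of open columns
below $\lambda$ which are still unmatched. The numbers of cells to be linked are
as follows.
$$\begin{array}{l|l|l}
&\text{filled}&\text{unfilled}\\ \hline
i\text{-th}&\infty\ \ (0\text{ if $i$ is absent})&
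\infty\ \ (n_\lambda(T)\text{ if $i$ is full})\\
(i+1)\text{-st}&\infty\ \ (n_\lambda(U)\text{ if $i+1$ is absent})&
\infty\ \ (0\text{ if $i+1$ is full})
\end{array}$$
If $i$ is absent, then for all large $\beta<\lambda$ we have
$T\cap P_\beta=T\cap P_\lambda$, and hence an exact sequence
\begin{equation}\label{eq-limit}
0\to\Sigma_\lambda\to\Sigma_\beta\to(U+P_\beta)/(U+P_\lambda)\to0.
\end{equation}
If $i+1$ is full, the same holds with $T$ in place of $U$. We order the three
kinds by absent $<$ mixed $<$ full, and distinguish four cases.

\smallskip
(a) \emph{Both $i$ and $i+1$ are mixed.} All four numbers are infinite. Form $s$
closing columns, matched to all the $s$ earlier open ones, and form
$\dim\Sigma_\lambda$ new open columns.

\smallskip
(b) \emph{Both are absent, or both are full.} Close below $\lambda$ no column is
open or closing, so $s=\dim\Sigma_\beta$ for large $\beta$. The linking produces
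no open column, and it produces $n_\lambda(U)$, respectively $n_\lambda(T)$,
closing columns. This is the dimension of the last term in (\ref{eq-limit}). So
we can leave exactly $\dim\Sigma_\lambda$ columns unmatched.

\smallskip
(c) \emph{The kind of $i$ is smaller than that of $i+1$.} Close below $\lambda$
no column is open. The last term in (\ref{eq-limit}) has infinite dimension, so
$\dim\Sigma_\beta=\infty$ for all large $\beta<\lambda$. By our rule for matching,
the first $k$ unmatched columns change only finitely often in this range, for
each $k$. Thus $s=\infty$.

There are infinitely many unfilled $i$-th cells and infinitely many filled
$(i+1)$-st cells. So we can link in such a way that infinitely many columns are
closing and none is open. Match them so that $\dim\Sigma_\lambda$ open columns
remain.

\smallskip
(d) \emph{The kind of $i$ is larger than that of $i+1$.} Close below $\lambda$
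there are infinitely many open columns and no closing one, so $s=\infty$. If the
unfilled $i$-th cells and the filled $(i+1)$-st cells are both infinite in
number, proceed as in (c).

Otherwise any linking produces only finitely many closing columns, and we need
$\dim\Sigma_\lambda=\infty$. Suppose that $i$ is full and $n_\lambda(T)$ is
finite. For large $\beta<\lambda$, the space $T+P_\lambda$ has finite codimension
in $T+P_\beta$. Also $(U\cap P_\beta)/(U\cap P_\lambda)$ has infinite dimension,
because $i+1$ is not full. So $\dim\Sigma_\lambda=\infty$. If $i+1$ is absent and
$n_\lambda(U)$ is finite, exchange $T$ and $U$.

\smallskip
In the end $\dim T\cap U=f_A(i-1)$ open columns are unmatched. We have obtained
an LR-tableau of shape $(A,B,C)$.

\subsection{Every shape of a tableau is realized.}
Call a tableau \boldit{sorted} if, in each block at which $i$ and $i+1$ are both
mixed, every column with mark $i$ also has mark $i+1$. The exchange in the next
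proof is a form of tableau switching \cite{bss}.

\begin{lem}\label{lem-sort}
For each LR-tableau there is a sorted one of the same shape.
\end{lem}

\begin{proof}
Suppose that $x$ violates the condition for $i$. Replace its mark $i$ by the mark
$i+1$. This raises $\ell_i(x)$ by one and leaves the other lengths unchanged.
Condition (LR-2) can fail only if $x=\tau_i(x')$ and now $|x|_i=|x'|_i$. In that
case exchange the cells above the $i$-th between $x$ and $x'$. Neither of the two
new columns is open or closing at $i$, and we delete the pair from $\tau_i$. The
maps $\tau_j$ with $j\neq i$ are carried along with the cells. The shape is
unchanged.

Perform a sequence of such moves in which every cell is inspected infinitely
often. Each cell is relinked at most once on each side, and marks only move
upwards. So at most $2^n$ marks ever visit a given cell. Consequently its data
become constant, and its lengths change by a bounded amount. In particular, the
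absent, mixed and full numbers stay the same. The limit is the desired tableau.
\end{proof}

\begin{prop}\label{prop-model}
Given a sorted tableau and $1\leq i\leq n$, there are a group $H$ and subspaces
$T,U$ of $P=H[p]$ with the following properties.
\begin{enumerate}
\item $T+U=P$, and $\dim T\cap U$ is the number of unmatched open columns at $i$.
\item The strip of $T\subset H$ is the $i$-th strip of the tableau.
\item If $i<n$, then the embedding $S\subset G$ with $G/S=H$ and $G[p]/S=U$,
constructed before Lemma~\ref{lem-strip}, has the $(i+1)$-st strip of the
tableau. If $i=n$, then $U=P$.
\end{enumerate}
\end{prop}

\begin{proof}
\boldit{Overview:}
We define $P,T,U$ by means of a basis indexed by the columns, so that (1) is
easy. To each column $d$ in a limit block we then attach a series
$u_{d,1}+u_{d,2}+\cdots$ in $P$. The group $H$ is built so that these series have
limits. The marks of $d$ decide whether the limit lies in the closure of $T$, and
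whether it lies in the closure of $U$.

\smallskip
\boldit{Notation:}
Write $|x|=|x|_i$ and $\ell(x)=\ell_i(x)$; the words open and closing refer to
$i$. Call $x$ \emph{short} if $\ell(x)=0$, and \emph{long} otherwise. Short
columns in block $0$ have neither entry $i$ nor entry $i+1$, and we discard them.

A \emph{$T$-column} is a column with entry $i$, and a \emph{$U$-column} is a
column without entry $i+1$. A column in a limit block is \emph{$T$-attached} if
it has mark $i$, and \emph{$U$-attached} if it does not have mark $i+1$. Below,
$X$ stands for $T$ or $U$. Since all lengths are non-negative, a short $X$-column
is $X$-attached.

If the $X$-columns are cofinal in a limit $\lambda$, then so are the long ones.
Otherwise, take an $X$-column of least position $\mu$ beyond the long ones below
$\lambda$. It is short, hence attached. By (LR-1) the $X$-columns are cofinal in
$\mu$, a contradiction.

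Let $P$ be the vector space with basis $(e_x)$. Put
$$b_x=e_x+e_{x^*}+e_{x^+}.$$
Here $x^*$ is the closing column matched to $x$, if $x$ is open and matched, and
$x^+$ will be defined for certain $x$ in a moment. Undefined terms are omitted.
Let $T$ be spanned by the $e_x$ for the $T$-columns, and $U$ by the $b_x$ for the
$U$-columns.

\smallskip
\boldit{The series:}
Partition the columns into \emph{packets}, namely the matched pairs and the
remaining singletons. Enumerate the pairs $(d,s)$ with $\lambda(d)>0$ and
$s\geq1$, with $(d,s)$ before $(d,s+1)$. We say that $d$ is \emph{begun} at step
$(d,1)$. Also enumerate the ordinals below the occupied blocks as
$\beta_1,\beta_2,\ldots$.

At the $k$-th step $(d,s)$, with $\lambda=\lambda(d)$, choose columns $c,c',c''$
in different packets, with $c$ long and $|c|<|c'|<|c''|<\lambda$. The union of
their packets is the \emph{window} of $(d,s)$, and $c=c(d,s)$ is its
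\emph{pivot}. The window must be disjoint from the earlier windows, and must
contain no column begun so far, including $d$. The position $|c|$ must exceed all
those of the following ordinals which are less than $\lambda$:
\begin{itemize}
\item $\beta_1,\ldots,\beta_k$;
\item the positions of the columns in earlier windows;
\item the blocks of the columns begun so far;
\item $|\tau_i(d)|$, if $d$ is closing.
\end{itemize}
The remaining requirements, and the vector $u_{d,s}$, depend on which of $i,i+1$
are marks of $d$.
\begin{itemize}
\item[(a)] \emph{Both.} Take a $T$-column $c$, and $c'$ with entry $i+1$. If $c$
is a $U$-column, put $c^+=c'$. Let $u_{d,s}=e_c$.
\item[(b)] \emph{Neither.} Take a $U$-column $c$, and $c'$ without entry $i$. Put
$c^+=c'$ and $u_{d,s}=b_c$.
\item[(c)] \emph{Only $i+1$.} Take $c'$ without entry $i$, and $c''$ with entry
$i+1$. Let $u_{d,s}=e_c+e_{c'}+e_{c''}$.
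\item[(d)] \emph{Only $i$.} As the tableau is sorted, $i$ is full or $i+1$ is
absent at $\lambda$. Take $c$ open, and so far out that no closing column has
position between $|c|$ and $\lambda$. Let $u_{d,s}=b_c$ if $i$ is full, and
$u_{d,s}=e_c$ otherwise.
\end{itemize}
These choices are possible by (LR-1).

The columns $x^*$ and $x^+$ are neither open nor pivots, so $(b_x)$ is a basis of
$P$. Without the terms $e_{x^+}$, the sum map $T\oplus U\to P$ is a direct sum of
surjections, one for each packet. Its kernel then has one dimension for each
unmatched open column. The terms $e_{x^+}$ change this map, inside disjoint
windows, to a block triangular map with the same diagonal blocks. This proves
(1).

Put $a_x=e_x$ if $X=T$, and $a_x=b_x$ if $X=U$. Expand $u_{d,s}$ in the basis
$(a_x)$. The construction gives the following properties.
\begin{itemize}
\item[(W-1)] The pivots of $d$ increase and are cofinal in $\lambda(d)$. For each
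$\alpha$, only finitely many $(d,s)$ satisfy $|c(d,s)|\leq\alpha<\lambda(d)$.
\item[(W-2)] The vector $u_{d,s}$ involves only columns in its window. The pivot
has coefficient $1$, and the others have larger position. A short column $z$
among them is begun after $d$. Its pivots lie above $c(d,s)$, and above
$\lambda(d)$ if $\lambda(z)>\lambda(d)$. The pivots of a short column $x^*$ or
$x^+$ lie above $x$.
\item[(W-3)] If $d$ is not $X$-attached, then $u_{d,s}$ involves a
non-$X$-column of position less than $\lambda(d)$. If $d$ is $X$-attached, then
each non-$X$-column involved has position at least $\lambda(d)$, and is
$X$-attached in case of equality.
\end{itemize}
In the last sentence such a column can occur only in case (d), where it is $c^*$.
The claim about equality then follows from (LR-1).

\smallskip
\boldit{The group:}
Let $H$ have generators $y_x$, for the long columns $x$. Impose
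$p^{\ell(x)}y_x=y_d$ if $x$ is a pivot of a long column $d$, and
$p^{\ell(x)}y_x=0$ otherwise. A pivot of $d$ is not begun before $d$, so chains
of pointers are finite, and Lemma~\ref{lem-pres} applies.

Put $g_x=p^{\ell(x)-1}y_x$, an element of height $|x|-1$, and put
$\varphi_d=g_{c(d,1)}$. We identify $P$ with $H[p]$ by
$$\begin{array}{ll}
e_x=g_x&\text{for $x$ long and not a pivot},\\
e_d=\varphi_d&\text{for $d$ short},\\
u_{d,s}=g_{c(d,s)}-g_{c(d,s+1)}&\text{for all $(d,s)$}.
\end{array}$$
The left hand sides form a basis of $P$, and the right hand sides form a basis of
$H[p]$. For long $d$ we have $p\varphi_d=y_d$. By (W-2), modulo $H_{|x|}$ we have
$b_x\equiv e_x$ for all $x$, and $e_x\equiv g_x$ for long $x$. Moreover
\begin{equation}\label{eq-series}
\varphi_d\equiv\sum_{s:\,|c(d,s)|\leq\alpha}u_{d,s}\pmod{H_\alpha}
\qquad\text{if }\alpha<\lambda(d).
\end{equation}

\smallskip
\emph{Claim 1. The $a_x$ with $|x|\leq\alpha$ form a basis of $P/P_\alpha$, where
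$P_\alpha=H_\alpha[p]$.}

Consider the vectors $a_x$, for long $x$ with $|x|>\alpha$, and the vectors
$a_d-\sum_{|c(d,s)|\leq\alpha}u_{d,s}$, for short $d$ with $|d|>\alpha$. They lie
in $P_\alpha$. By Lemma~\ref{lem-pres}, $P_\alpha$ is spanned by those $g_x$ of
order $p$ with $|x|>\alpha$, and by the $u_{d,s}$ whose pivot lies beyond
$\alpha$. By (W-2), these are combinations of the vectors considered.

So $P/P_\alpha$ is obtained by setting the long $a_x$ beyond $\alpha$ equal to
zero, and by substituting for the short ones according to (\ref{eq-series}). All
but finitely many substitutions read $a_d=0$. The others involve only short
columns begun later than $d$. Hence the substitutions terminate, and the claim
follows.

\smallskip
\emph{Claim 2. Modulo $H_\alpha$, the span of the $a_x$, for the $X$-columns with
$|x|\leq\alpha$, contains $X$. It also contains $\varphi_d$ for each $X$-attached
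$d$ with $\lambda(d)>\alpha$.}

Expand $\varphi_d$ by (\ref{eq-series}). By (W-2) and (W-3), each column which
occurs is an $X$-column of position at most $\alpha$, or vanishes modulo
$H_\alpha$, or is a short $X$-attached column begun later than $d$. Only finitely
many of the sums (\ref{eq-series}) are non-empty, so downward induction proves
the second assertion. The first follows, since short $X$-columns are attached.

\smallskip
\emph{Claim 3. For a limit $\lambda$,}
$$X^\lambda=X+H_\lambda+
\langle\varphi_d:\lambda(d)=\lambda,\ d\text{ is $X$-attached}\rangle.$$

Claim~2 gives the inclusion $\supset$. Let $h\in X^\lambda$. Then
$ph\in H_\lambda$, so
$h\in P+H_\lambda+\langle\varphi_d:\lambda(d)=\lambda\rangle$. By Claim~1 we may
subtract an element of the right hand side and assume that
$$h=\sum\xi_xa_x+\sum\eta_d\varphi_d,\qquad0\leq\xi_x,\eta_d<p.$$
Here $x$ runs over non-$X$-columns with $|x|<\lambda$, and $d$ over columns in
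block $\lambda$ which are not $X$-attached.

Suppose that some $\eta_d\neq0$, and take the earliest begun such $d$. Choose a
window of $d$ which contains no $x$ with $\xi_x\neq0$. By (W-3), its vector
$u_{d,s}$ involves a non-$X$-column $z$ with $|z|<\lambda$. Take $\alpha<\lambda$
beyond $|z|$ and beyond all $|x|$ with $\xi_x\neq0$, and expand $h$ in the basis
of Claim~1. Apart from the sum for $\varphi_d$ itself, the substitutions use only
windows of columns begun later than $d$. So $a_z$ has non-zero coefficient. By
Claim~2, $h\notin X+H_\alpha$, a contradiction.

Thus all $\eta_d$ vanish. Then Claims~1 and~2 show that all $\xi_x$ vanish too.

\smallskip
\boldit{The strips:}
By Claims~1 and~2, $\gr_\alpha X$ is spanned by the classes of the $g_x$ for the
$X$-columns in position $\alpha+1$. By Claim~3, for $\alpha\geq\omega$ the space
$\gr_\alpha J_\alpha(X)$ is spanned by the classes of the $g_x$ for the
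$X$-attached columns in that position. Claim~3 also shows that $X^\lambda[p]$ is
spanned by $X+P_\lambda$ and the $e_d$ for the short $X$-attached columns $d$ in
block $\lambda$. By Claims~1 and~2, $n_\lambda(X)$ is the number of those among
them which are not $X$-columns.

Now Lemma~\ref{lem-strip}(1) for $X=T$ gives (2), and Lemma~\ref{lem-strip}(2)
for $X=U$ gives (3).
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm-sub}]
Take a sorted tableau of shape $(A,B,C)$, and let $(H^i,T^i,U^i)$ be the triples
from Proposition~\ref{prop-model}. By Proposition~\ref{prop-class}, the embedding
$S\subset G$ obtained from $(H^i,U^i)$ is isomorphic to $T^{i+1}\subset H^{i+1}$.
This gives epimorphisms
$$H^n\longrightarrow H^{n-1}\longrightarrow\cdots\longrightarrow
H^1\longrightarrow H^0=H^1/T^1$$
with kernels $T^n,\ldots,T^1$. By Lemma~\ref{lem-strip} and Ulm's theorem,
$H^n\cong B$ and $H^0\cong C$.

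Let $K^i$ be the kernel of $H^n\to H^i$, so that $K^{i-1}/K^i=T^i$. Put
$T^{n+1}=0$. Multiplication by $p$ induces the map $\partial:T^i\to T^{i+1}$. It
is onto since $T^i+U^i=H^i[p]$, and its kernel is $T^i\cap U^i$. Thus
$K^i=pK^{i-1}+K^{i+1}$ for $1\leq i<n$. Since $K^n=0$, we get $K^i=p^iK^0$.
Therefore $f_{K^0}(i-1)=\dim T^i\cap U^i=f_A(i-1)$, and $K^0\cong A$.
\end{proof}

\section{Applications and a Question}\label{sec-appl}

Theorems~\ref{thm-unbounded}, \ref{thm-quotient} and~\ref{thm-sub} cover all
triples of countable reduced groups, and their criteria do not mention the prime.

\begin{cor}
Whether $B$ is an extension of $A$ by $C$ depends only on the functions
$f_A,f_B,f_C$, and not on $p$.\qed
\end{cor}

For finite groups the roles of $A$ and $C$ can be exchanged. This fails in
general. A group $B$ with $B_\omega\cong\mathbb Z/p$ is an extension of
$\mathbb Z/p$ by a direct sum of cyclic groups. By Theorem~\ref{thm-quotient} it
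is not an extension of a direct sum of cyclic groups by $\mathbb Z/p$. On the
other hand, the case $\gamma=\omega$ of Theorem~\ref{thm-unbounded} shows how few
restrictions remain when both end terms are unbounded.

\begin{cor}
Let $A$ and $C$ be unbounded countable direct sums of cyclic $p$-groups. The
extensions of $A$ by $C$ are exactly the unbounded groups of length at most
$\omega\cdot2$.\qed
\end{cor}

We have not treated groups with a divisible part, nor uncountable groups.

\medskip
{\bf Question:} Is there a similar description for countable $p$-groups which are
not reduced, and for totally projective groups of arbitrary cardinality?

\end{document}
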